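\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ext}{\mathrm{ext}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Higher dimensional rotating charged black holes as constrained systems:}

\textbf{the exact domain of existence}

\bigskip

\textbf{Abstract}
\end{center}

We formulate the rotating charged black holes of Einstein-Maxwell theory, with equal angular momenta in any odd dimension $d\geq 5$, as a constrained Hamiltonian system. These analogues of the Kerr-Newman solution have been known only numerically or as perturbation series. We prove that they exist, with no smallness assumption: an asymptotically flat black hole of this class, with a regular non-degenerate horizon and with prescribed angular momentum, charge and area, exists if and only if the area exceeds an explicit extremal value. At that value we obtain a solution with an infinite throat. The proof takes the area as evolution parameter and minimizes the mass over paths in a convex region of the hyperbolic plane.

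\bigskip

Pacs numbers: 04.20.Fy, 04.40.Nr, 04.50.Gh

\newpage

\noindent \textbf{1. Introduction}\smallskip

\noindent In more than four dimensions, the asymptotically flat black holes of Einstein-Maxwell theory with spherical horizon are known in closed form when they are static [1] or uncharged [2]. Nieto, Leon and Villanueva [3] described the static charged case as a relativistic particle subject to one constraint, and recovered from it the Reissner-Nordstr\"{o}m solution. They left the rotating case as an open direction. When charge and rotation are both present there is no explicit metric to recover, and the first question is for which parameters a solution exists.

For equal angular momenta in odd dimensions the problem is still radial. Kunz, Navarro-L\'{e}rida and Viebahn solved it numerically for $d=5,7,9$ [4], and there are expansions in the spin or the charge [5]-[7]. In $d=5$, a Hamiltonian reduction did not yield enough first integrals to integrate the equations [8]. Fr\"{o}b, Khavkine, M\'{a}lek and Pravda [9] analysed the two singular ends of the boundary value problem and counted the free parameters, with the numerical work as the evidence for global solutions. The extremal near-horizon geometries are explicit and form two branches [10]-[12]. According to the numerical results of Bl\'{a}zquez-Salcedo, Kunz and Navarro-L\'{e}rida [11], only a part of each branch extends to an asymptotically flat solution. As of 2026 the available constructions are numerical or perturbative [12][13], and we know of no existence proof.

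In this work we give such a proof, in every odd dimension and on the whole range of parameters. We use three known ideas: stationary black holes extremize the mass at fixed area and charges [14]; the Hawking mass is monotone along squashed spheres [15][16]; and extremal horizons are critical points of an effective potential [17]. The main difficulty is that a sequence which minimizes the mass might develop a second, extremal, horizon outside the first. We exclude this by finding a convex region of configuration space which is preserved by the gradient flow of the potential and contains none of its saddle points.

Section 2 fixes the model and states the result. In section 3 we derive the Lagrangian and the lower bound on the area. In section 4 we solve the Hamiltonian constraint and introduce the convex region. The mass is minimized in section 5, and in section 6 we show that the minimizer is a black hole. Section 7 contains some final remarks.

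\bigskip

\noindent \textbf{2. The Einstein-Maxwell model for rotating charged black holes}\smallskip

\noindent Let $d=2n+3$ with $n\geq 1$, and put $m=d-2=2n+1$. The action is
\begin{equation}
\frac{1}{16\pi G_{d}}\int \sqrt{-\gamma }\left( R-F_{\mu \nu }F^{\mu \nu }\right) . \tag{1}
\end{equation}
We write the metric of the unit sphere $S^{m}$, whose volume is $\omega $, as $\sigma ^{2}+\tilde{\gamma}$. Here $\tilde{\gamma}$ is the Fubini-Study metric of $\mathbb{CP}^{n}$ and $\frac{1}{2}d\sigma $ is its K\"{a}hler form. The fields with $n+1$ equal angular momenta are taken, as in [4], to be
\begin{equation}
\begin{array}{c}
ds^{2}=-\cF^{2}dt^{2}+\Omega ^{2}d\tau ^{2}+a^{2}(\sigma -w\,dt)^{2}+b^{2}\tilde{\gamma}, \\[2mm]
A=\chi \,dt-\frac{1}{2}v\,(\sigma -w\,dt).
\end{array} \tag{2}
\end{equation}
All the functions depend on a radial parameter $\tau $, and a dot means $d/d\tau $. We define $r$, $\ell $ and the squashing $\beta $ by
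\begin{equation}
ab^{2n}=r^{m}=e^{\ell },\qquad a=re^{2n\beta },\qquad b=re^{-\beta }, \tag{3}
\end{equation}
so that the spheres have area $\cA=\omega e^{\ell }$.

Let $s$ be the proper radial distance. By a \textit{black hole} we mean a solution of the form (2) on $s>0$, with $\cF,a,b>0$, which meets two conditions. At $s=0$ there is a regular non-degenerate horizon: $\cF/s,a,b,v,w,\chi $ are smooth functions of $s^{2}$, and the first three are positive. At the other end $r\rightarrow \infty $, while $\cF$ and $dr/ds$ tend to $1$ and $\beta ,v,rw,\chi $ tend to $0$.

Let $Q$ be the electric charge and $J$ the angular momentum in each plane, normalized as in [4]. We assume $JQ\neq 0$, since the other solutions are explicit. The extremal Myers-Perry and Reissner-Nordstr\"{o}m horizons have areas
\begin{equation}
\cA_{J}=\frac{8\pi G_{d}|J|}{\sqrt{n}},\qquad \cA_{Q}=\omega \left( \frac{4\pi G_{d}|Q|}{\omega \sqrt{nm}}\right) ^{m/2n}. \tag{4}
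\end{equation}
If $\cA_{J}\geq 2^{(n+1)/2n}\cA_{Q}$ we set $\cA_{\ext}=\cA_{J}$. Otherwise $\cA_{\ext}$ is the root $\cA$ of
\begin{equation}
\alpha +\frac{\cA_{J}^{2}}{4\alpha \cA^{2}}=1,\qquad \alpha \equiv \left( \frac{\cA_{Q}}{\cA}\right) ^{2n/(n+1)}, \tag{5}
\end{equation}
which is unique because both terms decrease with $\cA$. In $d=5$ this gives
\begin{equation}
\cA_{\ext}=\left\{
\begin{array}{ll}
\cA_{Q}+\cA_{J}^{2}/(4\cA_{Q}), & \cA_{J}\leq 2\cA_{Q}, \\
\cA_{J}, & \cA_{J}\geq 2\cA_{Q},
\end{array}\right. \tag{6}
\end{equation}
which is the area of the numerical extremal solutions of [11].

\medskip

\noindent \textbf{Theorem.} \textit{Let $d\geq 5$ be odd and $JQ\neq 0$.}

\textit{(i) A black hole with angular momentum $J$, charge $Q$ and horizon area $\cA_{H}$ exists if and only if $\cA_{H}>\cA_{\ext}$. It can be chosen analytic outside and across the horizon, with}
\begin{equation}
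\begin{array}{c}
\cF^{2},\ (dr/ds)^{2}=1-\mu _{\infty }r^{-2n}+O(r^{-4n}), \\[2mm]
\beta ,w=O(r^{-2n-2}),\qquad v,\chi =O(r^{-2n}),
\end{array} \tag{7}
\end{equation}
\textit{so that its mass is $M=m\omega \mu _{\infty }/(16\pi G_{d})$.}

\textit{(ii) There is also a solution with these $J$ and $Q$, obeying (7), whose surfaces of constant $t$ end in an infinitely long throat. Along the throat $\cF\rightarrow 0$, the functions $a,b,v$ converge, and the area tends to $\cA_{\ext}$.}

\bigskip

\noindent \textbf{3. Rotating charged black holes and Lagrangian formalism}\smallskip

\noindent The fields (2) are the most general ones invariant under time translations, under $U(n+1)$, and under the combination of $t\rightarrow -t$, complex conjugation of $S^{m}\subset \mathbb{C}^{n+1}$ and $A\rightarrow -A$. The field equations have the same invariance, so all their non-vanishing components follow from variations within (2) [18]. Put $\lambda =\Omega \cF^{-1}e^{-\ell }$. Up to a constant factor and a total derivative (cf. Appendix), the Lagrangian is
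\begin{equation}
\begin{aligned}
\mathcal{L}={}&\lambda ^{-1}\left[ 2\frac{\dot{\cF}}{\cF}\dot{\ell}+\dot{\ell}^{2}-\frac{\dot{a}^{2}}{a^{2}}-2n\frac{\dot{b}^{2}}{b^{2}}-\frac{\dot{v}^{2}}{2a^{2}}+\frac{a^{2}\dot{w}^{2}+(2\dot{\chi}+v\dot{w})^{2}}{2\cF^{2}}\right] \\
&+\lambda \cF^{2}e^{2\ell }\left[ \frac{4n(n+1)}{b^{2}}-\frac{2n(a^{2}+v^{2})}{b^{4}}\right] .
\end{aligned} \tag{8}
\end{equation}
The coordinates $\chi $ and $w$ are cyclic. Calling their momenta $-4q$ and $-2j$, we have
\begin{equation}
\dot{w}=-2\lambda \cF^{2}\,\frac{j-qv}{a^{2}},\qquad \dot{\chi}=-q\lambda \cF^{2}-\frac{1}{2}v\dot{w}. \tag{9}
\end{equation}
The Gauss and Komar integrals at infinity then give
\begin{equation}
Q=\frac{\omega q}{4\pi G_{d}},\qquad J=\frac{\omega j}{8\pi G_{d}(n+1)}. \tag{10}
\end{equation}
Reversing $t$ or $A$ if necessary, we take $j,q>0$.

We now eliminate $\chi $ and $w$ by Routh's procedure. This replaces their kinetic term by $-2\lambda \cF^{2}[q^{2}+(j-qv)^{2}/a^{2}]$. We regard $\phi =(a,v)$ as a point of a hyperbolic plane, and define
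\begin{equation}
|d\phi |^{2}=\frac{1}{2a^{2}}\left( \frac{m}{n}da^{2}+dv^{2}\right) ,\qquad e^{\theta }=\cF^{2}a^{1/n}e^{(1-\frac{1}{2n})\ell }, \tag{11}
\end{equation}
\begin{equation}
\begin{array}{c}
f(\ell ,\phi )=ne^{-\ell /n}a^{1/n}(a^{2}+v^{2})+e^{(\frac{1}{n}-2)\ell }a^{-1/n}\left[ q^{2}+\dfrac{(j-qv)^{2}}{a^{2}}\right] , \\[3mm]
h=2n(n+1)-f,\qquad U=2e^{(1-\frac{1}{2n})\ell }h.
\end{array} \tag{12}
\end{equation}
Using $b^{2n}=e^{\ell }/a$, the reduced Lagrangian becomes
\begin{equation}
\mathcal{L}_{\mathrm{red}}=\lambda ^{-1}\left( \dot{\ell}\dot{\theta}-|\dot{\phi}|^{2}\right) +\lambda e^{\theta }U. \tag{13}
\end{equation}
This is the rotating counterpart of the particle Lagrangian of [3], with $\ell $ and $\theta $ as light-cone coordinates. From now on $\nabla $ denotes the gradient in the metric (11) at fixed $\ell $.

Let us find the minimum of $f$. With $\bar{v}=j/q-v$, $p=q^{2}b^{4}e^{-2\ell }/(na^{2})$ and $\xi =n(1+p)a^{2}/b^{2}$, completing the square in $v$ gives
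\begin{equation}
f=\frac{n}{b^{2}}\left[ a^{2}+v^{2}+p(a^{2}+\bar{v}^{2})\right] =\xi +\frac{nj^{2}e^{-2\ell }}{\xi }+\frac{n(v-p\bar{v})^{2}}{(1+p)b^{2}}. \tag{14}
\end{equation}
At fixed $\ell $, the function $p$ decreases from $\infty $ to $0$ as $a$ grows, and
\begin{equation}
\begin{array}{c}
b^{2}a\,\partial _{a}f=ma^{2}+v^{2}-p(a^{2}+m\bar{v}^{2}),\qquad b^{2}\partial _{v}f=2n(v-p\bar{v}), \\[2mm]
b^{2}a\,\partial _{a}\xi =(m-p)a^{2}.
\end{array} \tag{15}
\end{equation}
Thus $\xi $ is smallest at $p=m$. There (3), (4) and (10) give $a^{2}/b^{2}=\alpha $, so that $\xi =2n(n+1)\alpha $. Writing $\xi =2n(n+1)y$, we obtain
\begin{equation}
\frac{\min_{\phi }f}{2n(n+1)}=\min_{y\geq \alpha }\left( y+\frac{\cA_{J}^{2}}{4y\cA^{2}}\right) . \tag{16}
\end{equation}
By (12) this quantity is strictly decreasing in $\ell $. It equals $\cA_{J}/\cA$ when $\alpha \leq \cA_{J}/(2\cA)$, and the left side of (5) otherwise. It therefore equals $1$ exactly at $\cA_{\ext}\equiv \omega e^{\ell _{\ext}}$. In other words, $U(\ell ,\cdot )$ is positive somewhere if and only if $\ell >\ell _{\ext}$.

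We can now prove the necessity in (i). In the gauge $\tau =s$, the variations of (13) with respect to $\theta $ and $\lambda $ give
\begin{equation}
\ddot{\ell}+\frac{\dot{\cF}}{\cF}\dot{\ell}+\dot{\ell}^{2}=\frac{2h}{b^{2}}=2\frac{\dot{\cF}}{\cF}\dot{\ell}+\dot{\ell}^{2}-\frac{\dot{a}^{2}}{a^{2}}-2n\frac{\dot{b}^{2}}{b^{2}}-\frac{\dot{v}^{2}}{2a^{2}}. \tag{17}
\end{equation}
Since $\dot{a}^{2}/a^{2}+2n\dot{b}^{2}/b^{2}\geq \dot{\ell}^{2}/m$, the ratio $\dot{r}/\cF$ is non-increasing. It tends to $1$ at infinity, so $\ddot{\ell}>0$ at the horizon. There the first equality in (17) reads $\ddot{\ell}=h/b^{2}$. Hence $U>0$ at the horizon, and $\cA_{H}>\cA_{\ext}$.

\bigskip

\noindent \textbf{4. Rotating charged black holes and Hamiltonian formalism}\smallskip

\noindent The momenta of (13) are $p_{\ell }=\dot{\theta}/\lambda $, $p_{\theta }=\dot{\ell}/\lambda $ and $p_{\phi }=-2\dot{\phi}/\lambda $. As in the static case, the Hamiltonian is $\lambda $ times a single constraint,
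\begin{equation}
p_{\ell }\,p_{\theta }-\frac{1}{4}|p_{\phi }|^{2}-e^{\theta }U=0. \tag{18}
\end{equation}
For the rest of the proof we choose the gauge $\tau =\ell $. No equation is lost, because reparametrization invariance makes the equation for $\ell $ a consequence of the others wherever $\dot{\ell}\neq 0$. In terms of $\Lambda =\lambda e^{\theta }$ and $Z=\lambda ^{-2}e^{-\theta }$, the Lagrangian is $\Lambda (U-\dot{Z}-|\dot{\phi}|^{2}Z)$ up to a total derivative. The equations of motion are
\begin{equation}
\dot{Z}+|\dot{\phi}|^{2}Z=U,\qquad \dot{\Lambda}=|\dot{\phi}|^{2}\Lambda ,\qquad \frac{D}{d\ell }\left( 2\Lambda Z\dot{\phi}\right) =-\Lambda \nabla U, \tag{19}
\end{equation}
where $D$ is the covariant derivative of (11). They imply
\begin{equation}
p_{\theta }=\Lambda Z,\quad \dot{p}_{\theta }=\Lambda U,\qquad p_{\ell }=\Lambda (U+Z|\dot{\phi}|^{2}),\quad \dot{p}_{\ell }=\Lambda \,\partial _{\ell }U. \tag{20}
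\end{equation}
Every solution of (19) with $Z,\Lambda >0$, completed by (9), solves the Einstein-Maxwell equations.

To exhibit the mass, we define
\begin{equation}
Y=m^{-2}e^{2\beta +\ell /(2nm)}Z=r^{2n}(dr/ds)^{2},\qquad \mu =r^{2n}-Y. \tag{21}
\end{equation}
From (3) we have $|\dot{\phi}|^{2}=k+2\dot{\beta}+1/(2nm)$, with $k$ given below. The first equation in (19) is therefore equivalent to either of
\begin{equation}
\dot{Y}+kY=S,\qquad \dot{\mu}=kY+\Pi , \tag{22}
\end{equation}
where $S=(Y/Z)U=\frac{2n}{m}r^{2n}-\Pi $ and
\begin{equation}
\begin{array}{c}
k=2nm\dot{\beta}^{2}+\dfrac{\dot{v}^{2}}{2a^{2}},\qquad W=m-(m+1)e^{2\beta }+e^{2(m+1)\beta }, \\[3mm]
\Pi =\dfrac{2r^{2n}}{m^{2}}\left[ nW+\dfrac{nv^{2}e^{4\beta }}{r^{2}}+\dfrac{q^{2}+(j-qv)^{2}/a^{2}}{r^{4n}}\right] .
\end{array} \tag{23}
\end{equation}
The function $W$ decreases from $m$ to $0$ on $\beta \leq 0$, and increases to $\infty $ on $\beta \geq 0$. So $\Pi >0$, and the Hawking mass $\mu $ increases outwards, as in [15][16]. If $\delta (\ell )=\int_{\ell }^{\infty }k$ is finite, we can normalize $\Lambda $ so that $\Lambda Z=me^{-\delta }Y$. With $N=Y/r^{2n}$, the metric is then recovered from
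\begin{equation}
\cF^{2}=e^{-2\delta }N,\qquad \Omega ^{2}d\ell ^{2}=\frac{dr^{2}}{N},\qquad \lambda \cF^{2}=\frac{e^{-\delta }}{mr^{2n}}. \tag{24}
\end{equation}

The points with $U=0$ and $\nabla U=0$ describe extremal horizons, and we must keep away from those with $\ell >\ell _{\ext}$. For this purpose we introduce the closed region
\begin{equation}
\cD=\{(a,v):\ v\leq \sqrt{m}\,a\}. \tag{25}
\end{equation}
It has three properties.

First, \textit{$\cD$ is convex}. Indeed, it consists of the points within a fixed hyperbolic distance of the half-plane $v\leq 0$. Consequently the nearest-point projection onto $\cD$ does not increase lengths [19].

Second, \textit{the outward normal derivative of $U$ on $\partial \cD$ is non-positive}. Setting $v=\sqrt{m}\,a$ in (15), we find a perfect square:
\begin{equation}
\left\langle \nabla f,\nabla (v-\sqrt{m}\,a)\right\rangle =2a^{2}\left( \partial _{v}f-\frac{n}{\sqrt{m}}\partial _{a}f\right) =\frac{2na^{2}p}{mvb^{2}}\,(v-m\bar{v})^{2}\geq 0. \tag{26}
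\end{equation}

Third, \textit{for each $\ell $, $f$ has exactly one critical point in $\cD$, and this point is a global minimum}. By (15), the critical points obey
\begin{equation}
v=p\bar{v}>0,\qquad (m-p)(pa^{2}-v^{2})=0. \tag{27}
\end{equation}
When $v=p\bar{v}$, the ratio of $nj^{2}e^{-2\ell }/\xi $ to $\xi $ is $\varrho =v^{2}/(pa^{2})$, and the point lies in $\cD$ if and only if $\varrho p\leq m$. The critical points in $\cD$ are thus those with $\varrho =1$, $p\leq m$, and those with $p=m$, $\varrho \leq 1$. Together these conditions say that $p\leq m$ and that $\xi $ minimizes the strictly convex function $\xi +nj^{2}e^{-2\ell }/\xi $ on its range. On $p\leq m$, $\xi $ runs once through that range. So there is exactly one such point, and by (14) it minimizes $f$. In particular,
\begin{equation}
\nabla U\neq 0\quad \text{whenever}\quad U=0,\quad \phi \in \cD,\quad \ell >\ell _{\ext}. \tag{28}
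\end{equation}

\bigskip

\noindent \textbf{5. The trajectory of least mass}\smallskip

\noindent Fix $\ell _{0}\geq \ell _{\ext}$, and let $r_{0}=e^{\ell _{0}/m}$. A path $\phi (\ell )$ in $\cD$, defined for $\ell >\ell _{0}$ and locally of class $H^{1}$, will be called \textit{admissible} if
\begin{equation}
Z(\ell )=\int_{\ell _{0}}^{\ell }\exp \left( -\int_{u}^{\ell }|\dot{\phi}|^{2}\right) U(u,\phi (u))\,du \tag{29}
\end{equation}
is positive for all $\ell >\ell _{0}$. We use the same word for paths that stop at a finite $\ell $. The function (29) solves the first equation in (19), and $Y$ is given by the same formula with $k,S$ in place of $|\dot{\phi}|^{2},U$. Since $U$ and $S$ are bounded above for bounded $\ell $, both $Z$ and $Y$ tend to zero at $\ell _{0}$. We shall minimize
\begin{equation}
\mu _{\infty }[\phi ]=\lim_{\ell \rightarrow \infty }\mu =r_{0}^{2n}+\int_{\ell _{0}}^{\infty }(kY+\Pi )\,d\ell . \tag{30}
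\end{equation}
Because $q\neq 0$, $f$ tends to infinity when $\phi $ leaves every compact set. The set $\{U\geq 0\}$ is therefore compact over compact intervals of $\ell $. We proceed in five steps.

\medskip

\noindent \textit{(a) Let $\ell _{\ast }>\ell _{0}$, $\phi _{\ast }\in \cD$ and $U(\ell _{\ast },\phi _{\ast })\geq 0$. Then all nearby points of $\mathbb{R}\times \cD$ are reached by admissible paths, with final values of $Y$ bounded below by a positive constant.}

By (28) and compactness, there is a smooth function $\Theta (\ell )>0$ on $\ell >\ell _{\ext}$ such that $\Theta |\nabla U|^{2}>\partial _{\ell }U$ at the points of $\cD$ where $U=0$. We solve
\begin{equation}
\dot{\phi}=-\Theta \,\nabla U \tag{31}
\end{equation}
from $(\ell _{\ast },\phi _{\ast })$ towards decreasing $\ell $. In this direction the flow does not leave $\cD$, by (26), and $U$ increases strictly whenever it vanishes. Hence the solution exists on $(\ell _{0},\ell _{\ast }]$ and has $U>0$ for $\ell <\ell _{\ast }$, so it is admissible. To reach a point at a small distance $\epsilon $ from $(\ell _{\ast },\phi _{\ast })$, we leave this path at $\ell _{\ast }-2\epsilon $ and follow a geodesic, which stays in $\cD$. The speed is bounded, so the final value of $Y$ changes by $O(\epsilon )$. This proves (a).

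For large $\ell $ the point $\beta =v=0$ lies in $\cD$ and has $U>0$. We can reach it by (a) and then keep $\beta =v=0$, so that $k=0$ and $\Pi =O(r^{-2n})$. Thus the infimum of (30) is finite.

\medskip

\noindent \textit{(b) Let $L>\ell _{0}$, let $K$ be the part of $[\ell _{0},L+1]\times \cD$ where $U\geq 0$, and let $0<\epsilon <1$. There is $\eta >0$ such that every admissible path with $Y(\ell _{1})\leq \eta $, $\ell _{1}\leq L$, is within $2\epsilon $ of $K$ at $\ell _{1}$.}

Here the paths are defined for all $\ell >\ell _{0}$, and distances are Euclidean in $(\ell ,\beta ,v)$. By (23), $S\leq -2q^{2}/(m^{2}r^{2n})+o(1)$ as $\beta \rightarrow -\infty $. Also $S\rightarrow -\infty $ if $\beta \rightarrow \infty $, or if $|v|\rightarrow \infty $ with $\beta $ bounded. So there is $c>0$ such that, in $[\ell _{0},L+1]\times \cD$, we have $S\leq -c$ at distance at least $\epsilon $ from $K$, and $k\geq c(\dot{\beta}^{2}+\dot{v}^{2})$ at distance at most $2\epsilon $.

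Suppose that the distance at $\ell _{1}$ exceeds $2\epsilon $, and take $\eta <c\epsilon /2$. While the distance is at least $\epsilon $ we have $\dot{Y}\leq -c$. Since $Y$ stays positive, the distance must fall to $\epsilon $ before $\ell $ has advanced by $\epsilon /2$. In the final passage from $2\epsilon $ to $\epsilon $, the point $(\beta ,v)$ then moves by at least $\epsilon /2$, and
\begin{equation}
\frac{d}{d\ell }\sqrt{Y}\leq -\frac{c+kY}{2\sqrt{Y}}\leq -\sqrt{ck}\leq -c\,(\dot{\beta}^{2}+\dot{v}^{2})^{1/2}. \tag{32}
\end{equation}
Hence $\sqrt{\eta }\geq c\epsilon /2$, which is false for small $\eta $.

\medskip

\noindent \textit{(c) Let $\phi _{i}$ be a minimizing sequence. For each $\bar{\ell}>\ell _{0}$ there is $\eta >0$ such that $Y_{i}>\eta $ on $[\bar{\ell},\infty )$ for all large $i$.}

Suppose that we replace the part of a path before $\ell _{1}$ by an admissible one which reaches the same point with $Y$ larger by $\Delta >0$. The first equation in (22) is linear in $Y$, so the new path is admissible, and $\mu _{\infty }$ decreases by
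\begin{equation}
\Delta \,\exp \left( -\int_{\ell _{1}}^{\infty }k\right) . \tag{33}
\end{equation}
Let $B$ bound the numbers $\mu _{\infty }[\phi _{i}]$. Since $Y_{i}\geq r^{2n}-B$, there is $L>\bar{\ell}$ with $Y_{i}\geq 1$ for $\ell \geq L$. Apply (a) to a finite cover of $K\cap \{2\ell \geq \ell _{0}+\bar{\ell}\}$, and then apply (b). This gives $\eta <1$ such that any point of any $\phi _{i}$ with $\ell \in \lbrack \bar{\ell},L]$ and $Y_{i}\leq \eta $ can also be reached with $Y\geq 2\eta $. If $\phi _{i}$ has such a point, let $\ell _{1}$ be the last one. Then $\int_{\ell _{1}}^{\infty }k_{i}\leq B/\eta $ by (30), and (33) lowers $\mu _{\infty }$ by at least $\eta e^{-B/\eta }$. This is impossible for large $i$.

\medskip

\noindent \textit{(d) The infimum is attained.}

By (c) and (30), the integrals of $k_{i}$ and $\Pi _{i}$ over $[\bar{\ell},\infty )$ are bounded. The term $W$ forces $|\beta _{i}|\leq 1$ somewhere in a fixed long interval, so $\beta _{i}$ is locally bounded in $H^{1}$. The terms $\dot{v}^{2}$ and $v^{2}$ in (23) then give the same for $v_{i}$. A subsequence converges, locally uniformly and weakly in $H^{1}$, to a path $\phi $ in $\cD$.

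On bounded intervals $\dot{Z}_{i}\leq C$ and $0<Z_{i}\leq C(\ell -\ell _{0})$. By Helly's selection theorem we may assume that $Z_{i}\rightarrow \hat{Z}$ pointwise, and $\hat{Z}>0$ by (c). Then $Z_{i}^{1/2}\dot{\phi}_{i}$ converges weakly to $\hat{Z}^{1/2}\dot{\phi}$, locally in $L^{2}$. Lower semicontinuity of the norm gives
\begin{equation}
\hat{Z}(\ell )-\hat{Z}(u)\leq \int_{u}^{\ell }\left( U-|\dot{\phi}|^{2}\hat{Z}\right) ,\qquad \ell _{0}<u<\ell . \tag{34}
\end{equation}
Using the integrating factor $\exp \int |\dot{\phi}|^{2}$ and letting $u\rightarrow \ell _{0}$, we find $\hat{Z}\leq Z$, where $Z$ is the function (29) of $\phi $. So $\phi $ is admissible, and $\mu (\ell )\leq \lim \mu _{i}(\ell )\leq \inf \mu _{\infty }$ for every $\ell $. It is a minimizer.

For this path the integral in (33) is finite. We conclude that \textit{no admissible path reaches a point of the minimizer with a larger value of $Z$}.

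\medskip

\noindent \textit{(e) The minimizer solves (19), even if it touches $\partial \cD$.}

Let $\phi _{\epsilon }$ be obtained by adding to $(a,v)$ a smooth variation of size $\epsilon $, of either sign, with compact support in $(\ell _{0},\ell _{1})$. Let $\hat{\phi}_{\epsilon }$ be its projection onto $\cD$. The projection does not increase the speed. It moves points by $O(\epsilon )$ along normals to $\partial \cD$, so (26) gives $U(\hat{\phi}_{\epsilon })\geq U(\phi _{\epsilon })-C\epsilon ^{2}$. For small $\epsilon $ we have $Z[\phi _{\epsilon }]>0$ up to $\ell _{1}$, and comparison in the first equation of (19) yields $Z[\hat{\phi}_{\epsilon }]\geq Z[\phi _{\epsilon }]-C\epsilon ^{2}$. Thus $\hat{\phi}_{\epsilon }$ is admissible up to $\ell _{1}$, and (d) implies
\begin{equation}
Z[\phi _{\epsilon }](\ell _{1})\leq Z[\phi ](\ell _{1})+C\epsilon ^{2}. \tag{35}
\end{equation}
The first variation of $Z(\ell _{1})$ therefore vanishes. With $\Lambda =\exp \int |\dot{\phi}|^{2}$, this means that $\int \Lambda (\partial _{\epsilon }U-Z\,\partial _{\epsilon }|\dot{\phi}|^{2})=0$, which is the weak form of the last equation in (19). It follows that $\Lambda Z\dot{\phi}$ is continuous. Since $Z>0$, the system (19) is regular, and the solution is analytic for $\ell >\ell _{0}$.

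\bigskip

\noindent \textbf{6. Behaviour at infinity and at the horizon}\smallskip

\noindent We begin at infinity, where a prime will mean $r\,d/dr$. Since $\mu _{\infty }$ is finite, $N=1+O(r^{-2n})$ and $\delta \rightarrow 0$. By (30), $r^{2n}(\beta ^{\prime 2}+W)$ is integrable in $\ln r$, so $\beta \rightarrow 0$. Then $r^{2n-2}(v^{\prime 2}+v^{2})$ is integrable too, and $v\rightarrow 0$. In the variables (21) the Lagrangian is $me^{-\delta }(S-\dot{Y}-kY)$, and the equations for $v$ and $\beta $ read
\begin{equation}
\begin{aligned}
\left( e^{-\delta }Ya^{-2}v^{\prime }\right) ^{\prime }&=m^{2}e^{-\delta }\partial _{v}\Pi =r^{2n-2}\left[ (4n+o(1))v+O(r^{-4n})\right] , \\
\left( e^{-\delta }Y\beta ^{\prime }\right) ^{\prime }&=\frac{e^{-\delta }}{4nm}\left( m^{2}\partial _{\beta }\Pi -2nYa^{-2}v^{\prime 2}\right) \\
&=r^{2n}\left[ (4n+4+o(1))\beta +O\left( \frac{v^{2}+v^{\prime 2}}{r^{2}}+r^{-4n-2}\right) \right] .
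\end{aligned} \tag{36}
\end{equation}
The limiting homogeneous equations have the solutions $r^{2},r^{-2n}$ for $v$, and $r^{2},r^{-2n-2}$ for $\beta $.

We use the following consequence of the theorems of Perron and Levinson [20]. Let $X^{\prime }=(T+o(1))X+O(r^{-\kappa })$, where the constant $2\times 2$ matrix $T$ has eigenvalues $2$ and $-\nu $, with $0<\nu <\kappa $. Then every solution which is square integrable in $\ln r$ is $O(r^{-\nu +\epsilon })$ for all $\epsilon >0$. It is $O(r^{-\nu })$ if the term $o(1)$ decays like a power of $r$.

Applying this first to $v$ and then to $\beta $, we get $v,v^{\prime }=O(r^{-2n+\epsilon })$ and $\beta ,\beta ^{\prime }=O(r^{-2n-2+\epsilon })$. All the coefficients in (36) now converge like powers of $r$, so $\epsilon $ can be removed. Hence $\mu =\mu _{\infty }+O(r^{-2n})$ and $\delta =O(r^{-4n-2})$. Using (24) and integrating (9) from infinity, we obtain (7), with the charges (10).

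\medskip

We turn to the inner end, and put $x=\ell -\ell _{0}$. Since $Y\rightarrow 0$, step (b) shows that $\phi $ stays bounded as $x\rightarrow 0$, and that its limit points have $U(\ell _{0},\cdot )\geq 0$.

If $\ell _{0}=\ell _{\ext}$, then $U(\ell _{0},\cdot )\leq 0$, with equality at exactly one point of $\cD$. So $\phi $ converges to that point. Moreover $U\leq Cx$, and (29) gives $N\leq Cx^{2}$. By (24), $\cF\rightarrow 0$ and the proper distance diverges. This proves (ii).

Now let $\ell _{0}>\ell _{\ext}$. The function $\Lambda $ is positive and non-decreasing, so by (20) $p_{\ell }$ has a finite limit $p_{0}$ at $x=0$. We have $p_{\ell }\geq \dot{p}_{\theta }$, while $p_{\theta }$ is positive and tends to zero. Hence $p_{0}\geq 0$.

Suppose that $p_{0}=0$. Then (20) gives $p_{\ell }\leq C_{1}x\Lambda $ for some $C_{1}>0$, and so
\begin{equation}
U\leq C_{1}x,\qquad Z\leq \frac{1}{2}C_{1}x^{2}. \tag{37}
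\end{equation}
Because $Z>0$, there are points $x_{i}\rightarrow 0$ of the path at which $U>0$. Along a subsequence $\phi (x_{i})\rightarrow \phi _{\ast }$, with $U(\ell _{0},\phi _{\ast })=0$. By (28) we can choose a constant $\Theta $ such that $\Theta |\nabla U|^{2}-\partial _{\ell }U\geq 2C_{1}$ near $(\ell _{0},\phi _{\ast })$. We solve (31) backwards from $\phi (x_{i})$ with this $\Theta $. For large $i$ the new path stays near $\phi _{\ast }$, has bounded speed, and obeys $U\geq 2C_{1}(x_{i}-x)$. By (29) it reaches $\phi (x_{i})$ with $Z\geq (1-o(1))C_{1}x_{i}^{2}$. In view of (37), this contradicts (d). Therefore $p_{0}>0$.

From (19) and (20) we have $p_{\ell }/\Lambda =2U-\dot{Z}$, that is,
\begin{equation}
\int_{0}^{x}\frac{p_{\ell }}{\Lambda }=2\int_{0}^{x}U-Z\leq Cx. \tag{38}
\end{equation}
It follows that $\Lambda $ has a limit $\Lambda _{0}>0$. Thus $|\dot{\phi}|^{2}$ is integrable at $x=0$, and $\phi $ has a limit, at which $U$ takes some value $U_{0}$. Now (29) gives $Z=(U_{0}+o(1))x$, and (38) gives
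\begin{equation}
U_{0}=p_{0}/\Lambda _{0}>0. \tag{39}
\end{equation}

It remains to prove regularity. By (19), $p_{\theta }|\dot{\phi}|$ has a limit at $x=0$. This limit is zero, since otherwise $|\dot{\phi}|\geq c/x$ would not be square integrable. Hence $p_{\theta }|\dot{\phi}|\leq Cx$, and $\dot{\phi}$ is bounded. With $\Gamma $ the Christoffel symbols of (11), we can write
\begin{equation}
\frac{p_{\theta }}{x}=\frac{1}{x}\int_{0}^{x}\Lambda U,\qquad \frac{p_{\theta }}{x}\,\dot{\phi}=-\frac{1}{x}\int_{0}^{x}\left[ \frac{1}{2}\Lambda \nabla U+p_{\theta }\,\Gamma (\dot{\phi},\dot{\phi})\right] . \tag{40}
\end{equation}
The average $g\mapsto x^{-1}\int_{0}^{x}g$ preserves the class $C^{i}$ up to $x=0$. The map $g\mapsto x^{-1}\int_{0}^{x}ug(u)du$ sends bounded functions to continuous ones, and $C^{i}$ to $C^{i+1}$. So $\dot{\phi}$ is continuous. If it is $C^{i}$, then $\phi $, $\Lambda $ and $p_{\theta }/x$ are $C^{i+1}$, and by (40) so is $\dot{\phi}$. All these functions are therefore smooth up to $x=0$.

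With $z=Z/x$, equations (19) give
\begin{equation}
x\frac{d\phi }{dx}=x\dot{\phi},\qquad x\frac{dz}{dx}=U-z-xz|\dot{\phi}|^{2},\qquad x\frac{D\dot{\phi}}{dx}=-\frac{2U\dot{\phi}+\nabla U}{2z}. \tag{41}
\end{equation}
This has the form $x\,dX/dx=G(x,X)$ for $X=(\phi ,z,\dot{\phi})$, with $G$ analytic and $G(0,X(0))=0$. The Briot-Bouquet theorem [21] states that if $\partial _{X}G$ has no positive integer eigenvalue at that point, then the power series solution through it is unique and converges. Here $\partial _{X}G$ is block triangular, with eigenvalues $0$ and $-1$. The difference $\Delta $ between our solution and the series vanishes to all orders and obeys $|x\dot{\Delta}|\leq C|\Delta |$, so it is zero.

Thus $a,b,v,\delta $ and $N$ are analytic at $r_{0}$, and by (9) and (24) so are $w$ and $\chi $. By (39), $N$ has a simple zero there. We pass to ingoing coordinates by $d\hat{t}=dt+e^{\delta }dr/N$ and $\hat{\sigma}=\sigma +we^{\delta }dr/N$, the latter being a shift of the Hopf angle. After a gauge transformation, (2) becomes
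\begin{equation}
\begin{array}{c}
ds^{2}=-e^{-2\delta }Nd\hat{t}^{2}+2e^{-\delta }d\hat{t}\,dr+a^{2}(\hat{\sigma}-w\,d\hat{t})^{2}+b^{2}\tilde{\gamma}, \\[2mm]
A=\chi \,d\hat{t}-\frac{1}{2}v\,(\hat{\sigma}-w\,d\hat{t}).
\end{array} \tag{42}
\end{equation}
These fields are analytic across $r=r_{0}$, which is a non-degenerate Killing horizon of area $\omega e^{\ell _{0}}$. Since $\ell _{0}>\ell _{\ext}$ was arbitrary, the proof of the theorem is complete.

\bigskip

\noindent \textbf{7. Final remarks}\smallskip

\noindent We have extended the constrained particle description of [3] to black holes with both charge and rotation, and no further constraint was needed. The description yields a global solution for every value of $(J,Q,\cA_{H})$ with $\cA_{H}>\cA_{\ext}$, and excludes all other values.

The two factors in (27) give the two branches of near-horizon geometries [10][11]. On the branch $v^{2}=pa^{2}$ the area is $\cA_{J}$, whatever the charge. On the branch $p=m$ we have $j-qv=j/(d-1)$, so the horizon carries the fraction $1/(d-1)$ of the angular momentum. Both relations were found in [11]. Part (ii) of the theorem proves that the portion of each branch lying in $\cD$ is the throat of an asymptotically flat solution, with the transition at $\cA_{J}=2^{(n+1)/2n}\cA_{Q}$. We claim no smooth extension through these extremal horizons, and the results of [7][13] indicate that in general there is none.

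We have not proved that $(J,Q,\cA_{H})$ determine the black hole uniquely. Unequal angular momenta and even dimensions also remain open, since they lead to partial differential equations.

\bigskip

\noindent \textbf{Appendix. The curvature scalar and the field strength.}\smallskip

\noindent A surface of constant $\tau $ in (2) is locally the product of a time line and a squashed sphere. By the Kaluza-Klein formula, its curvature scalar is
\begin{equation}
\tilde{R}=\frac{4n(n+1)}{b^{2}}-\frac{2na^{2}}{b^{4}}. \tag{A.1}
\end{equation}
Its extrinsic curvature $\mathcal{K}$ satisfies
\begin{equation}
\Omega \,\mathrm{tr}\,\mathcal{K}=\frac{\dot{\cF}}{\cF}+\dot{\ell},\qquad \Omega ^{2}\,\mathrm{tr}\,\mathcal{K}^{2}=\frac{\dot{\cF}^{2}}{\cF^{2}}+\frac{\dot{a}^{2}}{a^{2}}+2n\frac{\dot{b}^{2}}{b^{2}}-\frac{a^{2}\dot{w}^{2}}{2\cF^{2}}. \tag{A.2}
\end{equation}
The Gauss equation gives $R=\tilde{R}+(\mathrm{tr}\,\mathcal{K})^{2}-\mathrm{tr}\,\mathcal{K}^{2}$ up to a divergence. The field strength is
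\begin{equation}
F=\left( \dot{\chi}+\tfrac{1}{2}v\dot{w}\right) d\tau \wedge dt-\tfrac{1}{2}\dot{v}\,d\tau \wedge (\sigma -w\,dt)-\tfrac{1}{2}v\,d\sigma , \tag{A.3}
\end{equation}
so that
\begin{equation}
F_{\mu \nu }F^{\mu \nu }=-\frac{(2\dot{\chi}+v\dot{w})^{2}}{2\cF^{2}\Omega ^{2}}+\frac{\dot{v}^{2}}{2a^{2}\Omega ^{2}}+\frac{2nv^{2}}{b^{4}}. \tag{A.4}
\end{equation}
Multiplying $R-F_{\mu \nu }F^{\mu \nu }$ by the volume factor $\cF\Omega e^{\ell }$, we obtain (8).

\begin{thebibliography}{99}
\bibitem{1} F. R. Tangherlini, Nuovo Cim. \textbf{27}, 636 (1963).

\bibitem{2} R. C. Myers and M. J. Perry, Annals Phys. \textbf{172}, 304 (1986).

\bibitem{3} J. A. Nieto, E. A. Leon and V. M. Villanueva, ``Higher dimensional charged black holes as constrained systems'', arXiv preprint (February 2013).

\bibitem{4} J. Kunz, F. Navarro-L\'{e}rida and J. Viebahn, Phys. Lett. B \textbf{639}, 362 (2006); hep-th/0605075.

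\bibitem{5} A. N. Aliev, Phys. Rev. D \textbf{74}, 024011 (2006); hep-th/0604207.

\bibitem{6} F. Navarro-L\'{e}rida, Gen. Rel. Grav. \textbf{42}, 2891 (2010); arXiv:0706.0591.

\bibitem{7} Q.-Y. Mao and H. L\"{u}, ``Odd-dimensional extremal rotating black holes with all equal angular momenta and small electric charges'', arXiv:2512.14829.

\bibitem{8} D. Klemm, M. Nozawa and M. Rabbiosi, ``On the integrability of Einstein-Maxwell-(A)dS gravity in presence of Killing vectors'', arXiv:1506.09017.

\bibitem{9} M. B. Fr\"{o}b, I. Khavkine, T. M\'{a}lek and V. Pravda, ``On well-posedness and algebraic type of the five-dimensional charged rotating black hole with two equal-magnitude angular momenta'', arXiv:2112.13266.

\bibitem{10} H. K. Kunduri and J. Lucietti, Living Rev. Rel. \textbf{16}, 8 (2013); arXiv:1306.2517.

\bibitem{11} J. L. Bl\'{a}zquez-Salcedo, J. Kunz and F. Navarro-L\'{e}rida, ``Angular momentum - area - proportionality of extremal charged black holes in odd dimensions'', arXiv:1309.2088.

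\bibitem{12} A. Colling and J. Liu, ``Charged and rotating near-horizon geometries in five dimensions'', arXiv:2606.26263.

\bibitem{13} G. T. Horowitz and J. E. Santos, ``Smooth extremal horizons are the exception, not the rule'', arXiv:2411.07295.

\bibitem{14} S. W. Hawking, Commun. Math. Phys. \textbf{33}, 323 (1973); D. Sudarsky and R. M. Wald, Phys. Rev. D \textbf{46}, 1453 (1992).

\bibitem{15} P. Bizo\'{n}, T. Chmaj and B. G. Schmidt, Phys. Rev. Lett. \textbf{95}, 071102 (2005).

\bibitem{16} M. Khuri and H. Kunduri, ``The spacetime Penrose inequality for cohomogeneity one initial data'', arXiv:2404.13247.

\bibitem{17} S. Ferrara, G. W. Gibbons and R. Kallosh, Nucl. Phys. B \textbf{500}, 75 (1997).

\bibitem{18} R. S. Palais, Commun. Math. Phys. \textbf{69}, 19 (1979).

\bibitem{19} M. R. Bridson and A. Haefliger, \textit{Metric Spaces of Non-Positive Curvature} (Springer, 1999), chapter II.2.

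\bibitem{20} W. A. Coppel, \textit{Dichotomies in Stability Theory} (Springer, 1978); E. A. Coddington and N. Levinson, \textit{Theory of Ordinary Differential Equations} (McGraw-Hill, 1955), chapters 3 and 13.

\bibitem{21} K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, \textit{From Gauss to Painlev\'{e}} (Vieweg, 1991), chapter 4.
\end{thebibliography}

\end{document}
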